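\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=red, citecolor=red, urlcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frakm}{\mathfrak m}
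\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakq}{{\mathfrak q}}
\newcommand{\frakP}{{\mathfrak P}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Non-vanishing of adjoint $\cL$-invariants in Hilbert families of positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg and Benois attached an $\cL$-invariant to the adjoint representation of a $p$-stabilized Hilbert modular form, and it is conjectured never to vanish.
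Let $p$ be odd and totally split in the base field.
We prove the conjecture outside a proper closed subset of every irreducible component of the Hilbert eigenvariety whose slopes are all positive.
No assumption is made on the degree of the field, the tame level or the residual representation.
The main step is to show that the $U_\frakp$-eigenvalues are local coordinates at a general point of such a component.
We deduce this from the halo theorem of Ren--Zhao by an argument in characteristic $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real number field, $d$ is its degree, and $p$ is an odd prime that is totally split in $F$.
The overconvergent cuspidal Hilbert eigenforms of finite slope over $F$, with a given tame level and a given central weight, are the points of a reduced $d$-dimensional rigid space $\cE$, the \emph{Hilbert eigenvariety} (\cite{AIP16}).
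It comes with a \emph{weight map}
\[
 \wt\colon \cE\rightarrow \cW
\]
to the space of characters of $(\cO_F\otimes\ZZ_p)^\times$.
For each prime $\frakp\mid p$ there are two analytic functions on $\cE$: the weight $k_\frakp$ and the normalized $U_\frakp$-eigenvalue $a_\frakp$.
The number $\val_p(a_\frakp(x))\geq0$ is the \emph{slope} of the point $x$ at $\frakp$.

The subject of this paper is an invariant of the classical points of $\cE$.
Let $x$ be such a point and $\rho_x$ its Galois representation.
Call $x$ \emph{$p$-regular} if the underlying newform has level prime to $p$ and its Hecke polynomial at each $\frakp\mid p$ has distinct roots.
The crystalline Frobenius of $\ad^0\rho_x$ then has the eigenvalue $1$ at each of these $d$ primes, so the $p$-adic $L$-function of $\ad^0\rho_x$ should have a trivial zero of order $d$.
The conjectural formula for its leading term contains a factor $\cL(x)$, the \emph{$\cL$-invariant}, which is a $d\times d$ determinant made from global Galois cohomology (Definition~\ref{defn:L}).
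It was defined by Greenberg for ordinary $x$ (\cite{Gre94}) and by Benois for all non-critical $x$ (\cite{Ben11}).
Greenberg conjectured that $\cL(x)\neq0$, and the same is expected in Benois's setting.

A weaker form of the conjecture asks that $\cL(x)$ should not vanish identically along a $p$-adic family.
We prove this for all families of positive slope.

\begin{thm}\label{thm:main}
Let $\cZ$ be an irreducible component of $\cE$ containing a point whose slope is positive at every $\frakp\mid p$.
Then there is a nowhere dense Zariski closed subset $\cZ_0\subset\cZ$ such that every $p$-regular classical point $x\in\cZ\setminus\cZ_0$ is non-critical and satisfies
\[
 \cL(x)\neq0.
\]
\end{thm}

The $p$-regular points are Zariski dense in $\cZ$.
Locally, the theorem has the following consequence.

\begin{cor}\label{cor:density}
Let $x_0\in\cE$ be a classical point whose slope is positive at every $\frakp\mid p$.
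Then $x_0$ has an affinoid neighborhood $\cU$, finite over a polydisc $\Omega\subset\cW$, with the following property.
For a density one set of the classical weights in $\Omega$, ordered by $\max_\frakp k_\frakp$, every point $x\in\cU$ of that weight is classical, $p$-regular and non-critical, and has $\cL(x)\neq0$.
\end{cor}

A few comments on the scope of these statements are in order.
If the residual representation of $\cZ$ is irreducible at every $\frakp\mid p$, then the hypothesis on slopes is automatic, so all families with such a residual representation are covered.
On the other hand, we do not prove the full conjecture.
The set $\cZ_0$ is not explicit, so the theorem decides nothing for an individual form.
For components that are ordinary at some prime we obtain only a lower bound on the rank of the matrix defining $\cL(x)$ (Theorem~\ref{thm:main2}), and for Hida families we obtain nothing.

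For $F=\QQ$ the theorem is known.
There $\cL(x)$ is a non-zero multiple of $d\log a_p/dk$, by Hida in the ordinary case (\cite{Hid04}) and Mok in finite slope (\cite{Mok12}).
This derivative is not identically zero, because the complex absolute value of $a_p$ at a $p$-regular point depends on the weight.
For general $F$ the derivative is replaced by a Jacobian determinant (\cite{Hid06}, \cite{Ros15}).
The same observation shows that the diagonal entries of the Jacobian matrix are non-zero, but it cannot exclude an analytic relation among the $a_\frakp$.
To our knowledge, non-vanishing for $d>1$ has been available only for special forms and the families through them, where $\cL(x)$ can be expressed by logarithms of periods or of algebraic numbers.
The main example is an elliptic curve with split multiplicative reduction above $p$, for which one uses the transcendence of the Tate period (\cite{BDGP96}).
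No such expression is known for a general form.
In particular, the recently announced algebraic independence of $p$-adic logarithms of algebraic numbers (see the discussion in \cite[Sec.~3]{Shi26}) does not seem to apply.

The proof of Theorem~\ref{thm:main} has two parts.
The first is a computation with first order Galois deformations.
It shows that a $p$-regular point where $\wt$ is \'etale is non-critical (Lemma~\ref{lem:critical}, an argument of Bergdall and Hsu), and it recovers the Jacobian formula at such a point (Proposition~\ref{prop:formula}).
The second part, which is the new one, is the following theorem.

\begin{thm}[Theorem~\ref{thm:minors}]\label{thm:main2}
Let $\cZ$ be an irreducible component of $\cE$, and let $J$ be a set of primes above $p$ at which $\cZ$ has positive slope.
Then
\[
 \det\left(\frac{\partial\log a_\frakp}{\partial k_\frakq}\right)_{\frakp,\frakq\in J}
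\]
does not vanish identically on the locus of $\cZ$ where $\wt$ is \'etale.
\end{thm}

To prove it we move to the boundary of the weight space, which is a union of polyannuli with coordinates $T_\frakp$.
By a theorem of Ren--Zhao (\cite{RZ22}), the eigenvariety breaks up there into pieces that are finite over the boundary, and on each piece $\val_p(a_\frakp)\leq C\val_p(T_\frakp)$ for some $C$.
These inequalities do not determine the slopes, and they give no lower bound for any derivative.
We read them instead as divisibilities: $a_\frakp$ divides $T_\frakp^C$ in a complete local ring of bounded functions.
That ring has a quotient of characteristic $p$ in which the $T_\frakp$ are a system of parameters.
If the slopes are positive, the $a_\frakp$ must then be a system of parameters too.
The resulting finite map may be inseparable, so its Jacobian may vanish.
However, it lifts to a finite algebra over a complete discretely valued field of characteristic $0$, and this is enough to rule out a vector field killing all the $a_\frakp$.

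Let us point to some neighboring work.
The idea that the boundary of the weight space lives in characteristic $p$ is due to Coleman.
It was developed in \cite{AIP18} and \cite{LWX17}, and the one-variable form of the ring $A$ in Section~\ref{subsec:bounded} appears in the latter paper.
Passing to the boundary in order to prove a statement about a whole component is the strategy of Johansson--Newton for the parity conjecture (\cite{JN19}) and of Newton--Thorne for symmetric power functoriality (\cite{NT21}).
For the $\cL$-invariants of elliptic modular forms that are new at $p$, and their relation to congruences, see \cite{CG26}.

\subsection*{Structure of the paper}
Section~\ref{sec:Galrep} fixes conventions for Hilbert modular forms and their Galois representations, and Section~\ref{sec:eigenvar} collects what we need about $\cE$.
Theorem~\ref{thm:main2} is proved in Section~\ref{sec:boundary}.
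In Section~\ref{sec:Galdeform} we define $\cL(x)$, relate it to the tangent space of $\cE$, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:density}.

\subsection*{Notations}
We write $\Sigma_p$ for the set of primes of $F$ over $p$ and identify $F_\frakp$ with $\QQ_p$.
An isomorphism $\CC\cong\overline{\QQ}_p$ is chosen once and for all, and is used to index the real places of $F$ by $\Sigma_p$.
We normalize $\val_p(p)=1$ and $\log(p)=0$.
Under local class field theory the cyclotomic character corresponds to $z\mapsto z|z|$, and its Hodge--Tate weight is $-1$.
The unramified character of $\QQ_p^\times$ sending $p$ to $a$ is $\unr(a)$.
Irreducible components of rigid spaces are taken in the sense of \cite{Con99}, with their reduced structure.

\section{Galois representations}\label{sec:Galrep}

\subsection{Weights}
Fix an integer $w$, the central weight.
Let $\cW$ be the rigid space over $\QQ_p$ of continuous characters $\kappa=(\kappa_\frakp)_\frakp$ of $\prod_{\frakp\in\Sigma_p}\ZZ_p^\times$.
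It is a finite union of open unit polydiscs, with coordinates
\[
 T_\frakp=\kappa_\frakp(\exp p)-1.
\]
Put
\[
 \nu_\frakp=p^{-1}\log(1+T_\frakp),\qquad k_\frakp=w-2\nu_\frakp .
\]
The $k_\frakp$ are local coordinates at every point of $\cW$.
A weight is \emph{classical} if $\kappa_\frakp(z)=z^{\nu_\frakp}$ with $\nu_\frakp\in\ZZ$ and $k_\frakp\geq2$ for all $\frakp$.
Classical weights are Zariski dense in $\cW$, and also in any polydisc containing one of them.

\subsection{Hilbert modular forms}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $F$, generated by a Hilbert newform of weight $((k_\frakp)_\frakp,w)$ with all $k_\frakp\geq 2$.
It has an absolutely irreducible Galois representation $\rho\colon\Gal_F\rightarrow\GL_2(L)$, where $L$ is a large enough finite extension of $\QQ_p$.
This representation is compatible with the local Langlands correspondence at all finite places (\cite{Car86}, \cite{Tay89}, \cite{Ski09}).
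We normalize it to have Hodge--Tate weights $\nu_\frakp$ and $\nu_\frakp+k_\frakp-1$ at $\frakp$.
If $\pi_\frakp$ is unramified, then $\rho|_{\Gal_{F_\frakp}}$ is crystalline, and the eigenvalues of $\varphi$ on $D_\cris$ are the roots $\alpha_\frakp,\beta_\frakp$ of the Hecke polynomial at $\frakp$.

The local components of $\pi$ are generic.
Hence $\alpha_\frakp/\beta_\frakp\neq p^{\pm1}$, and $H^0(F_v,\ad^0\rho(1))=0$ for finite $v\nmid p$.
By local duality the latter means that
\begin{equation}\label{eq:away}
 H^1(F_v,\ad^0\rho)=H^1_f(F_v,\ad^0\rho)\qquad\text{for } v\nmid p.
\end{equation}

\begin{thm}[{Newton--Thorne, \cite[Sec.~5]{NT23}}]\label{thm:NT}
Suppose that $\pi$ does not have complex multiplication by a subfield of $F(\mu_{p^\infty})$.
Then the Bloch--Kato Selmer group $H^1_f(F,\ad^0\rho)$ is zero.
\end{thm}

The only quadratic extension of $F$ inside $F(\mu_{p^\infty})$ is ramified above $p$.
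So the hypothesis holds whenever $\pi$ is unramified above $p$.

\section{Eigenvariety}\label{sec:eigenvar}

Fix a tame level.
Let $\cE$ be the reduced eigenvariety obtained by applying Buzzard's construction (\cite{Buz07}) over $\cW$ to the modules of overconvergent cusp forms of \cite{AIP16} with central weight $w$.
A point is \emph{classical} if it has classical weight and its Hecke eigenvalues are those of a classical cusp form of Iwahori level above $p$.

We normalize $a_\frakp\in\cO(\cE)^\times$ so that at a classical point it equals $p^{-\nu_\frakp}$ times the classical $U_\frakp$-eigenvalue.
Other normalizations in the literature differ from this one by a function $\kappa\mapsto\kappa(u)$ with $u\in\prod_\frakp\ZZ_p^\times$, which does not affect slopes.
At a $p$-regular point we label the roots so that $a_\frakp=p^{-\nu_\frakp}\alpha_\frakp$.
Such a point is \emph{critical at $\frakp$} if the $\alpha_\frakp$-eigenline in $D_\cris(\rho_x|_{\Gal_{F_\frakp}})$ is the non-trivial step of the Hodge filtration.
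It is \emph{non-critical} if this happens for no $\frakp$.

We use the following standard properties.
For (1), (2) and (4) see \cite{AIP16}, \cite{Buz07} and \cite[Sec.~6.4]{Che04}, and for (3) see \cite{TX16}.

\begin{thm}\label{thm:eigenvar}\hfill
\begin{enumerate}
\item The space $\cE$ is equidimensional of dimension $d$.
The morphism $(\wt,(a_\frakp)_\frakp)\colon\cE\rightarrow\cW\times\Gm^d$ is finite, and $\val_p(a_\frakp)\geq0$ everywhere.
\item Every point has an affinoid neighborhood on which the slopes are constant and which is finite over an affinoid neighborhood of its weight.
The image of an irreducible component of $\cE$ is Zariski open in a connected component of $\cW$.
\item For each $h$ there is a $k(h)$ such that a point of classical weight, with all slopes at most $h$ and all $k_\frakp\geq k(h)$, is classical.
\item There is a continuous two-dimensional pseudo-character $\Gal_F\rightarrow\cO(\cE)$, unramified outside a finite set of places, which specializes to the trace of $\rho_x$ at each classical point $x$.
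\end{enumerate}
\end{thm}

\begin{lem}\label{lem:components}
Let $\cZ$ be an irreducible component of $\cE$.
\begin{enumerate}
\item The $p$-regular classical points are Zariski dense in $\cZ$.
\item The determinant of the pseudo-character is constant on $\cZ$.
\item For each $\frakp$, the slope at $\frakp$ is either zero at all points of $\cZ$ or positive at all points of $\cZ$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:eigenvar}(2), $\cZ$ contains a point of classical weight.
Near it the slopes are bounded, and the points of classical weight with all $k_\frakp$ as large as we like are Zariski dense.
These are classical by Theorem~\ref{thm:eigenvar}(3).
A form that is new at $\frakp$ has slope $(k_\frakp-2)/2$, and one with $\alpha_\frakp=\beta_\frakp$ has slope $(k_\frakp-1)/2$.
So they are also $p$-regular, which proves (1).

At a $p$-regular point, $\det\rho_x$ is the $(1-w)$-th power of the cyclotomic character times a finite order character whose conductor is bounded in terms of the tame level.
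There are finitely many such characters.
The locus where the determinant equals a given one is Zariski closed, so (2) follows from (1).

The reduced space $\cZ$ is finite over $\cW\times\Gm^d$.
By \cite[Lemma~7.2.11]{BC09}, the ring of functions on $\cZ$ bounded by $1$ is therefore profinite.
It has no non-trivial idempotents, so it is local.
Hence $a_\frakp$ is either a unit of this ring or topologically nilpotent, which is (3).
\end{proof}

\section{The boundary of the weight space}\label{sec:boundary}

Let $\cW^\bd\subset\cW$ be the locus where $0<\val_p(T_\frakp)<1$ for all $\frakp$.
Each of its connected components is a copy of the open polyannulus
\[
 \cA=\{(T_1,\dots,T_d) : 0<\val_p(T_i)<1\text{ for all }i\}.
\]
For a space over $\cW$, the superscript $\bd$ denotes the preimage of $\cW^\bd$.

\subsection{The spectral halo}
Let $F'$ be a totally real field in which $p$ is totally split, and take a totally definite quaternion algebra over $F'$ that is split above $p$.
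Let $\cE'\rightarrow\cW'$ be its reduced eigenvariety (\cite[Part~III]{Buz07}), with a sufficiently small tame level and with central weight $w$.
For a prime $\frakP\mid p$ of $F'$, define $T_\frakP$ and $a_\frakP$ as above.
The morphism $\cE'\rightarrow\cW'\times\Gm^{[F':\QQ]}$ is again finite.
We need the following part of the main theorem of \cite{RZ22}, restricted to central weight $w$.
It is here that we use that $p$ is odd.

\begin{thm}[Ren--Zhao]\label{thm:RZ}
The space $\cE'^{\,\bd}$ is a disjoint union of open and closed subspaces $\cE'_\lambda$, each finite over $\cW'^{\,\bd}$.
For each $\lambda$ there is a constant $C_\lambda$ such that
\[
 \val_p(a_\frakP(y))\leq C_\lambda\val_p(T_\frakP(y))\qquad\text{for all }y\in\cE'_\lambda\text{ and all }\frakP\mid p.
\]
\end{thm}

Ren and Zhao also transfer their result to Hilbert eigenvarieties.
We derive the precise form that we use.

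\begin{prop}\label{prop:piece}
Let $\cZ$ be an irreducible component of $\cE$.
Then $\cZ^\bd$ is non-empty.
Each irreducible component $\cY$ of $\cZ^\bd$ has dimension $d$ and is finite over a connected component of $\cW^\bd$, and there is an integer $C\geq1$ such that
\[
 \val_p(a_\frakp(y))\leq C\val_p(T_\frakp(y))\qquad\text{for all }y\in\cY\text{ and all }\frakp\in\Sigma_p.
\]
\end{prop}

\begin{proof}
Non-emptiness and the dimension come from Theorem~\ref{thm:eigenvar}(1) and (2).

Choose a totally real quadratic extension $F'/F$ in which every $\frakp\in\Sigma_p$ splits.
As $[F':\QQ]$ is even, there is a totally definite quaternion algebra over $F'$ that is split at all finite places.
Let
\[
 \iota\colon\cZ\rightarrow\cW\times\Gm^d\hookrightarrow\cW'\times\Gm^{2d}
\]
be the finite morphism in which the second arrow repeats the coordinates at $\frakp$ for both primes above $\frakp$.

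Let $x\in\cZ$ be $p$-regular, with automorphic representation $\pi$.
The base change of $\pi$ to $F'$ is cuspidal, because a representation that is discrete series at infinity is not induced from a totally real extension.
Its conductor is bounded in terms of the tame level.
By the Jacquet--Langlands correspondence it defines a point of an eigenvariety $\cE'$ whose tame level is independent of $x$.
Choosing the root $\alpha_\frakp$ at both primes above $\frakp$, we see that $\iota(x)$ lies in the image of $\cE'$.
This image is Zariski closed, so by Lemma~\ref{lem:components}(1) it contains $\iota(\cZ)$.

Let $\cE^\flat_\lambda$ be the reduced image of $\cE'_\lambda$ in $\cW'^{\,\bd}\times\Gm^{2d}$.
The $\cE^\flat_\lambda$ form a locally finite family of Zariski closed subsets.
Their preimages under $\iota$ cover the irreducible space $\cY$, so $\iota(\cY)\subset\cE^\flat_\lambda$ for some $\lambda$.
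This gives the inequalities.
Over an affinoid of $\cW'^{\,\bd}$ the functions $a_\frakP^{\pm1}$ are bounded on $\cE'_\lambda$.
So $\cE^\flat_\lambda$ is affinoid there, and its ring of functions is a subring of that of $\cE'_\lambda$.
Thus $\cE^\flat_\lambda$ is finite over $\cW'^{\,\bd}$, and $\cY$ is finite over $\cW^\bd$.
\end{proof}

\subsection{Bounded functions on a polyannulus}\label{subsec:bounded}
Let $A$ be the ring of analytic functions on $\cA$ that are bounded by $1$, and put $S_i=p/T_i\in A$.

\begin{lem}\label{lem:A}\hfill
\begin{enumerate}
\item The ring $A$ is a complete Noetherian local domain, and it is stable under the derivations $\theta_i=T_i\,\partial/\partial T_i$.
\item The ideal $P=(S_1,\dots,S_d)$ satisfies $A/P=\FF_p[\![T_1,\dots,T_d]\!]$ and $PA_P=pA_P$.
\end{enumerate}
\end{lem}

\begin{proof}
A function on $\cA$ is a Laurent series $\sum_{m\in\ZZ^d}c_mT^m$.
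It is bounded by $1$ exactly when $\val_p(c_m)+\sum_im_iu_i\geq0$ for all $m$ and all rational $u\in(0,1)^d$, that is, when
\[
 \val_p(c_m)\geq\sum_{i}\max(-m_i,0)\qquad\text{for all }m.
\]
This condition is preserved by $\theta_i$.
It also says that the series is a power series over $\ZZ_p$ in the $T_i$ and $S_i$, and every such power series converges on $\cA$.
So the domain $A$ is a quotient of a power series ring over $\ZZ_p$ in $2d$ variables, which proves (1).

Reducing all the $c_m$ modulo $p$ defines a map $A\rightarrow\FF_p[\![T_1,\dots,T_d]\!]$.
On the power series ring in $2d$ variables this map is reduction modulo $p$ and the $S_i$.
Hence it is a surjective ring homomorphism with kernel $(p,S_1,\dots,S_d)$, and this ideal is $P$ because $p=T_1S_1$.
Finally $T_i\notin P$, so each $S_i$ is a unit multiple of $p$ in $A_P$.
\end{proof}

\begin{lem}\label{lem:integral}
Let $\cY$ be a reduced irreducible rigid space of dimension $d$ that is finite over $\cA$.
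Then every $g\in\cO(\cY)$ that is bounded by $1$ is integral over $A$.
\end{lem}

\begin{proof}
Let $\Omega\subset\cA$ be a closed polyannulus and $\cY_\Omega$ its preimage.
The ring $\cO(\Omega)$ is a normal domain.
Since $\cY_\Omega$ is reduced and equidimensional of dimension $d$, the finite $\cO(\Omega)$-module $\cO(\cY_\Omega)$ is torsion free.
Let $f_\Omega$ be the characteristic polynomial of $g$ on $\cO(\cY_\Omega)\otimes\Frac\cO(\Omega)$.
Then $f_\Omega(g)=0$.

As $g$ is power-bounded, it is integral over the ring $\cO(\Omega)^\circ$ of power-bounded functions (\cite[Sec.~6.3.4]{BGR84}).
That ring is integrally closed in $\Frac\cO(\Omega)$, so it contains the coefficients of $f_\Omega$.
The polynomials $f_\Omega$ are compatible as $\Omega$ grows, and they glue to a monic polynomial over $A$.
\end{proof}

\subsection{Non-vanishing of a Jacobian}
For $\cY$ as in Lemma~\ref{lem:integral}, the ring $\cO(\cY)$ is a domain containing $A$.
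Each $\theta_i$ extends uniquely to any algebraic extension of $\Frac A$.
So $\theta_ig\in\Frac\cO(\cY)$ is defined for every $g\in\cO(\cY)$ that is bounded by $1$.

\begin{prop}\label{prop:jacobian}
Let $\cY$ be a reduced irreducible rigid space of dimension $d$ that is finite over $\cA$.
Let $b_1,\dots,b_d\in\cO(\cY)^\times$, and suppose that for some integer $C\geq1$,
\[
 0<\val_p(b_i(y))\leq C\val_p(T_i(y))\qquad\text{for all }y\in\cY\text{ and all }i.
\]
Then $\det(\theta_ib_j)_{i,j}\neq0$.
\end{prop}

\begin{proof}
Let $B$ be the $A$-subalgebra of $\cO(\cY)$ generated by the functions $b_i$ and $T_i^C/b_i$.
These functions are bounded by $1$, so $B$ is finite over $A$ by Lemma~\ref{lem:integral}.
A domain that is finite over a complete Noetherian local ring is again complete Noetherian local.
Let $\frakm$ be the maximal ideal of $B$.
All elements of $B$ are bounded by $1$, so a unit of $B$ has absolute value $1$ at every point.
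Hence $b_i\in\frakm$, and there is a continuous homomorphism
\[
 R=\ZZ_p[\![X_1,\dots,X_d]\!]\rightarrow B,\qquad X_i\mapsto b_i .
\]

\emph{Step 1: finiteness in characteristic $p$.}
Choose a prime $Q$ of $B$ lying over $P$.
Then $B/Q$ is a finite extension of $A/P=\FF_p[\![T_1,\dots,T_d]\!]$.
So it has dimension $d$, and $T_1,\dots,T_d$ is a system of parameters for it.
The ideal of $B/Q$ generated by the $b_i$ is proper and contains every $T_i^C$.
Therefore $b_1,\dots,b_d$ is also a system of parameters.
Since $B/Q$ is complete with finite residue field, the map
\begin{equation}\label{eq:finite}
 R/p=\FF_p[\![X_1,\dots,X_d]\!]\rightarrow B/Q
\end{equation}
is finite.
It is injective because both rings are domains of dimension $d$.

\emph{Step 2: finiteness in characteristic $0$.}
By the injectivity of \eqref{eq:finite}, we have a local homomorphism $R_{(p)}\rightarrow B_Q$.
The extension of residue fields is finite.
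The ring $B_Q/p$ is a localization of $(B\otimes_AA_P)/p$, which is finite over the field $A_P/p$ by Lemma~\ref{lem:A}(2).
So $B_Q/p$ is Artinian, and hence it is finite-dimensional over the field $R_{(p)}/p$.

Let $\widehat R$ and $\widehat B$ be the $p$-adic completions of $R_{(p)}$ and $B_Q$.
It follows that $\widehat B$ is a finite module over the complete discrete valuation ring $\widehat R$.
The map $B_Q\rightarrow\widehat B$ is faithfully flat, so it is injective and $\widehat B$ has no $p$-torsion.
Thus $B$ is a subring of $\widehat B[1/p]$, which is a finite-dimensional algebra over the field $K=\widehat R[1/p]$ of characteristic $0$.

\emph{Step 3: derivations.}
Suppose that $\det(\theta_ib_j)=0$.
Then there are $f_1,\dots,f_d\in B$, not all zero, such that the derivation $\partial=\sum_if_i\theta_i$ of $\Frac B$ kills every $b_j$.
We have $\partial(A)\subset B$, and $B$ is finitely generated over $A$.
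After multiplying the $f_i$ by a common non-zero element of $B$, we may therefore assume that $\partial(B)\subset B$.

The derivation $\partial$ is $\ZZ_p$-linear.
It is $\frakm$-adically continuous because $\partial(\frakm^{n+1})\subset\frakm^n$.
So it kills the image of $R$.
It then extends to an $R_{(p)}$-linear derivation of $B_Q$, to an $\widehat R$-linear derivation of $\widehat B$, and to a $K$-linear derivation of $\widehat B[1/p]$.

A derivation of a $\QQ$-algebra preserves the nilradical.
The quotient of $\widehat B[1/p]$ by its nilradical is a product of finite separable extensions of $K$, and so has no non-zero $K$-linear derivation.
Hence $\partial$ takes nilpotent values.
In particular the element $\partial T_i=f_iT_i$ of the domain $B$ is nilpotent, and $f_i=0$ for all $i$.
This is a contradiction.
\end{proof}

\begin{thm}\label{thm:minors}
Let $\cZ$ be an irreducible component of $\cE$, and let $J\subset\Sigma_p$ be a set of primes at which $\cZ$ has positive slope.
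Then there is a dense Zariski open subset of $\cZ$ at whose points $\wt\colon\cE\rightarrow\cW$ is \'etale and
\[
 \det\left(\frac{\partial\log a_\frakp}{\partial k_\frakq}\right)_{\frakp,\frakq\in J}\neq0 .
\]
\end{thm}

\begin{proof}
Put $b_\frakp=a_\frakp$ for $\frakp\in J$ and $b_\frakp=T_\frakp$ for $\frakp\notin J$.
Let $\cE^\circ\subset\cE$ be the Zariski open set where the $dT_\frakp$ generate $\Omega^1_\cE$ and the $db_\frakp$ also generate $\Omega^1_\cE$.
Since $\cE$ is equidimensional of dimension $d$, it is smooth along $\cE^\circ$, and $\wt$ is \'etale there.
The function $k_\frakq$ depends only on $T_\frakq$, with nowhere vanishing derivative.
So on the \'etale locus of $\wt$, the determinant in the theorem is a unit times $\det(\partial b_\frakp/\partial T_\frakq)_{\frakp,\frakq\in\Sigma_p}$.
As $\cZ$ is irreducible, it remains to show that $\cZ\cap\cE^\circ$ is non-empty.

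Let $\cY$ be an irreducible component of $\cZ^\bd$.
By Proposition~\ref{prop:piece} and Lemma~\ref{lem:components}(3), the functions $b_\frakp$ on $\cY$ satisfy the hypotheses of Proposition~\ref{prop:jacobian}.
The finite map $\cY\rightarrow\cA$ is generically \'etale, as we are in characteristic $0$.
So we can choose $y\in\cY$, lying on no other irreducible component of $\cE^\bd$, at which $\wt$ is \'etale.
Then $\cO(\cY)$ embeds in the regular local ring $\cO_{\cE,y}$.
By uniqueness of the extension of a derivation to an algebraic extension, $\theta_\frakq b_\frakp$ is the analytic derivative $T_\frakq\,\partial b_\frakp/\partial T_\frakq$.
Thus $\det(\partial b_\frakp/\partial T_\frakq)$ is a non-zero element of $\cO_{\cE,y}$, and it is non-zero at some point of $\cY$ near $y$.
\end{proof}

\begin{rmk}
At an ordinary prime $a_\frakp$ is a unit of $B$, and Step~1 breaks down.
One could subtract from $a_\frakp$ the Teichm\"uller lift of its reduction, but nothing then forces the difference to divide a power of $T_\frakp$.
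\end{rmk}

\section{Galois deformations}\label{sec:Galdeform}

In this section $x$ is a $p$-regular classical point of $\cE$ whose slopes are all positive.
We write $\rho=\rho_x$, and we extend scalars to a finite extension $L$ of $\QQ_p$ over which $x$ and $\rho$ are defined.
Let $\cR$ be the Robba ring over $L$.
For a character $\delta$ of $\QQ_p^\times$, let $\cR(\delta)$ be the associated $(\varphi,\Gamma)$-module of rank one.

\subsection{The $\cL$-invariant}
Assume in this subsection that $x$ is non-critical.
Fix $\frakp$, and let $D=D_\rig(\rho|_{\Gal_{F_\frakp}})$.
By \cite[Proposition~2.4.1]{BC09}, the $\alpha_\frakp$-eigenline defines an exact sequence
\begin{equation}\label{eq:tri}
 0\rightarrow\cR(\delta_1)\rightarrow D\rightarrow\cR(\delta_2)\rightarrow0,
 \qquad
 \delta_1=\unr(\alpha_\frakp)z^{-\nu_\frakp},\quad
 \delta_2=\unr(\beta_\frakp)z^{-\nu_\frakp-k_\frakp+1}.
\end{equation}
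It does not split, because $D$ is \'etale and $\delta_1(p)=a_\frakp(x)$ is not a unit.

Let $\frakb_\frakp\subset\ad^0D$ be the submodule of endomorphisms that preserve $\cR(\delta_1)$.
The action on $\cR(\delta_1)$ gives a surjection $\frakb_\frakp\rightarrow\cR$, whose kernel we call $\frakn_\frakp$.
With $\delta=\delta_1/\delta_2=\unr(\alpha_\frakp/\beta_\frakp)z^{k_\frakp-1}$, we have
\[
 \frakn_\frakp\cong\cR(\delta),\qquad \ad^0D/\frakb_\frakp\cong\cR(\delta^{-1}).
\]
We identify $H^1(\cR)$ with $\Hom_{\mathrm{cont}}(\QQ_p^\times,L)=L\cdot\val_p\oplus L\cdot\log$, so that $H^1_f(\cR)=L\cdot\val_p$.

\begin{lem}\label{lem:local}
The map $H^1(\frakb_\frakp)\rightarrow H^1(F_\frakp,\ad^0\rho)$ is injective.
The map $H^1(\frakb_\frakp)\rightarrow H^1(\cR)$ is an isomorphism, and it carries $H^1_f(\frakb_\frakp)$ onto $L\cdot\val_p$.
\end{lem}

\begin{proof}
We have $\alpha_\frakp/\beta_\frakp\notin\{1,p,p^{-1}\}$.
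So $\cR(\delta^{\pm1})$ has $H^0=H^2=0$ and a one-dimensional $H^1$ (\cite{Col08}, \cite{Liu08}).
The first claim follows from $H^0(\cR(\delta^{-1}))=0$.

The connecting map $H^0(\cR)\rightarrow H^1(\frakn_\frakp)$ sends $1$ to a non-zero multiple of the class of \eqref{eq:tri}, so it is bijective.
Therefore $H^0(\frakb_\frakp)=0$ and $H^1(\frakb_\frakp)\cong H^1(\cR)$.
Finally $\frakb_\frakp$ is crystalline, with Hodge--Tate weights $1-k_\frakp$ and $0$.
By \cite[Sec.~1.4]{Ben11},
\[
 \dim H^1_f(\frakb_\frakp)=\dim H^0(\frakb_\frakp)+\dim D_\cris(\frakb_\frakp)/\Fil^0=1.
\]
This line maps injectively into the line $H^1_f(\cR)$.
\end{proof}

Let $S$ be a finite set of places of $F$ containing $\Sigma_p$, the infinite places and the places dividing the tame level.
Put
\[
 \Sel(x)=\{c\in H^1(\Gal_{F,S},\ad^0\rho) : c|_{\Gal_{F_\frakp}}\in H^1(\frakb_\frakp)\text{ for all }\frakp\in\Sigma_p\}.
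\]
For $c\in\Sel(x)$, write the image of $c|_{\Gal_{F_\frakp}}$ in $H^1(\cR)$ as $r_\frakp(c)\val_p+s_\frakp(c)\log$.
This defines two linear maps
\[
 r,s\colon\Sel(x)\rightarrow L^{\Sigma_p}.
\]

\begin{lem}\label{lem:injective}
The map $s$ is injective.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local} and \eqref{eq:away}, its kernel lies in $H^1_f(F,\ad^0\rho)$, which is zero by Theorem~\ref{thm:NT}.
\end{proof}

By Poitou--Tate duality $s$ is in fact bijective (\cite[Sec.~2.2]{Ben11}).
At the points that concern us, surjectivity also follows from the proof of Proposition~\ref{prop:formula}.

\begin{defn}\label{defn:L}
The \emph{adjoint $\cL$-invariant} of $x$ is $\cL(x)=\det(r\circ s^{-1})$.
\end{defn}

Up to a sign that depends on conventions, this is the invariant of \cite[Sec.~2.2]{Ben11} for the induction of $\ad^0\rho$ to $\Gal_\QQ$ and the regular submodule $\bigoplus_\frakp D_\cris(\frakn_\frakp)$.
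The exceptional subquotient in Benois's construction is $\bigoplus_\frakp\frakb_\frakp/\frakn_\frakp\cong\cR^d$.

\subsection{Tangent vectors}
We no longer assume that $x$ is non-critical.
Since $\rho$ is absolutely irreducible, the pseudo-character is the trace of a representation over $\cO_{\cE,x}$ (\cite{Nys96}, \cite{Rou96}).
A tangent vector $\partial$ of $\cE$ at $x$ therefore gives a deformation $\rho_\partial$ of $\rho$ to $L[\varepsilon]=L[\varepsilon]/(\varepsilon^2)$.
For a function $g$ near $x$, put $g_\partial=g(x)+\varepsilon\,\partial g$.

Fix $\frakp$.
Extend the universal character $\kappa_\frakp$ to $\QQ_p^\times$ by $\kappa_\frakp(p)=1$, and regard it as a character of $\Gal_{F_\frakp}$.
Put
\[
 V_\partial=\rho_\partial|_{\Gal_{F_\frakp}}\otimes\kappa_{\frakp,\partial},\qquad V=V_\partial/\varepsilon V_\partial .
\]
At the $p$-regular points near $x$, the corresponding twist is crystalline, with Hodge--Tate weights $0$ and $k_\frakp-1$ and with $a_\frakp$ as an eigenvalue of $\varphi$.
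These points accumulate at $x$ and $\cE$ is reduced.
So the Sen weights of $V_\partial$ are $0$ and $k_{\frakp,\partial}-1$.
Since $\alpha_\frakp\neq\beta_\frakp$, the interpolation of crystalline periods applies at $x$ in the following form.

\begin{thm}[{\cite{Kis03}, \cite[Theorem~3.3.3]{BC09}}]\label{thm:period}
The $L[\varepsilon]$-module $D_\cris(V_\partial)^{\varphi=a_{\frakp,\partial}}$ is free of rank one.
\end{thm}

Let $e$ be a generator.
It is not killed by $\varepsilon$, so its image $\bar e\in D_\cris(V)$ is non-zero and spans the $a_\frakp(x)$-eigenline.

The next lemma is due to Breuil--Emerton for $F=\QQ$ (\cite{BE10}).
The argument is the one given by Bergdall for $F=\QQ$ (\cite{Ber14}) and by Hsu for general $F$ (\cite[Sec.~6]{Hsu19}).
We include it because Hsu's statement carries a condition on slopes that we do not impose.

\begin{lem}\label{lem:critical}
If $\wt$ is \'etale at $x$, then $x$ is non-critical.
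\end{lem}

\begin{proof}
Suppose that $x$ is critical at $\frakp$.
Weak admissibility forces the two $\varphi$-eigenlines in $D_\cris(V)$ to have slopes $k_\frakp-1$ and $0$, equal to their Hodge numbers.
So $V=\psi_1\oplus\psi_2$, where $\psi_2$ has Hodge--Tate weight $k_\frakp-1$ and $D_\cris(\psi_2)=L\bar e$.

Let $\partial$ be any tangent vector.
Pull back the extension $0\rightarrow V\rightarrow V_\partial\rightarrow V\rightarrow0$ along $\psi_2\rightarrow V$ and push it out along $V\rightarrow\psi_2$.
The result is an extension $M$ of $\psi_2$ by itself.
The vector $e$ gives an element of $D_\cris(M)$ lifting $\bar e$.
So $M$ is crystalline, and its Sen operator is semisimple.
The Sen module of $M$ is the generalized eigenspace for $k_\frakp(x)-1$ in that of $V_\partial$, and on it the Sen operator is multiplication by $k_{\frakp,\partial}-1$.
Hence $\partial k_\frakp=0$.
As $\partial$ was arbitrary, $\wt$ is not \'etale at $x$.
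\end{proof}

The following formula is that of Hida and Rosso (\cite{Hid06}, \cite{Ros15}).
We prove it in our normalization.

\begin{prop}\label{prop:formula}
If $\wt$ is \'etale at $x$, then
\[
 \cL(x)=2^d\det\left(\frac{\partial\log a_\frakp}{\partial k_\frakq}(x)\right)_{\frakp,\frakq\in\Sigma_p}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:critical}, the point $x$ is non-critical.
It lies on a single irreducible component of $\cE$.
Let $\partial$ be a tangent vector at $x$.
By Lemma~\ref{lem:components}(2), $\rho_\partial$ has constant determinant, so it defines a class $c_\partial\in H^1(\Gal_{F,S},\ad^0\rho)$.

Fix $\frakp$.
The Sen weights of $V_\partial$, viewed as a representation over $L$, are non-negative integers.
Hence $D_\cris(V_\partial)=D_\rig(V_\partial)^\Gamma$, and $e$ defines a morphism
\[
 \cR_{L[\varepsilon]}(\unr(a_{\frakp,\partial}))\rightarrow D_\rig(V_\partial).
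\]
Non-criticality says that $\bar e\notin\Fil^1$.
So modulo $\varepsilon$ the image of this morphism is saturated, and it is the twist of the submodule $\cR(\delta_1)$ in \eqref{eq:tri}.
Thus $e$ is part of a basis of $D_\rig(V_\partial)$ over $\cR_{L[\varepsilon]}$.
Undoing the twist, we find that \eqref{eq:tri} lifts to $\rho_\partial$, with first character
\[
 \unr(a_{\frakp,\partial})\,\kappa_{\frakp,\partial}^{-1}
 =\delta_1\cdot\bigl(1+\varepsilon\bigl((\partial\log a_\frakp)\val_p-(\partial\nu_\frakp)\log\bigr)\bigr).
\]

The class of a deformation to which \eqref{eq:tri} lifts comes from the submodule $\frakb_\frakp\oplus\cR\cdot\mathrm{id}$ of $\End(D)$.
Under the action on $\cR(\delta_1)$, it maps to the class of the deformation of $\delta_1$.
The component along $\cR\cdot\mathrm{id}$ is zero here, because the determinant is constant.
Since $\partial\nu_\frakp=-\frac12\partial k_\frakp$, we conclude that $c_\partial\in\Sel(x)$ and
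\[
 r_\frakp(c_\partial)=\partial\log a_\frakp,\qquad s_\frakp(c_\partial)=\tfrac12\,\partial k_\frakp .
\]

Now let $\partial$ run through the vectors $\partial/\partial k_\frakq$.
The vectors $2s(c_\partial)$ are then the standard basis of $L^{\Sigma_p}$.
By Lemma~\ref{lem:injective}, $s$ is bijective, and the matrix of $r\circ s^{-1}$ is $2(\partial\log a_\frakp/\partial k_\frakq)_{\frakp,\frakq}$.
\end{proof}

It remains to combine the two parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:components}(3), all slopes are positive at every point of $\cZ$.
Let $\cZ_0$ be the complement of the open set given by Theorem~\ref{thm:minors} for $J=\Sigma_p$.
If $x\in\cZ\setminus\cZ_0$ is $p$-regular, then $\wt$ is \'etale at $x$.
So $x$ is non-critical by Lemma~\ref{lem:critical}, and $\cL(x)\neq0$ by Proposition~\ref{prop:formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
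By Theorem~\ref{thm:eigenvar}(2), we can choose an affinoid neighborhood $\cU$ of $x_0$ on which the slopes are constant and which is finite over a small closed polydisc $\Omega$ around $\wt(x_0)$.
Finitely many irreducible components of $\cE$ meet $\cU$, and Theorem~\ref{thm:main} applies to each of them.
The union of their exceptional sets meets $\cU$ in a Zariski closed subset of dimension less than $d$.
Its image in $\Omega$ therefore lies in the zero locus of some non-zero $f\in\cO(\Omega)$.

In terms of $(\nu_\frakp)_\frakp$, the classical weights in $\Omega$ are the elements of a coset of $(p-1)p^m\ZZ^d$ that satisfy $k_\frakp\geq2$ for all $\frakp$, for some $m$.
On the closure of this coset in $\ZZ_p^d$, the zero locus of $f$ is closed and has Haar measure zero.
It is thus covered by a finite union of residue classes of arbitrarily small total measure, so the classical weights in it have density zero.

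The classical weights for which some $k_\frakp$ lies below a given bound also have density zero.
If the bound is large enough, all points of $\cU$ over the remaining classical weights are classical and $p$-regular, as in the proof of Lemma~\ref{lem:components}(1).
Theorem~\ref{thm:main} applies to those over weights where $f\neq0$.
\end{proof}

\end{document}
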